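\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{\upshape\bfseries Remark}

\newcommand{\NSW}{\operatorname{NSW}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calP}{\mathcal{P}}

\title{\bfseries Optimal Efficiency Guarantees for Fair Allocations\\ under Subadditive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much efficiency must be given up to achieve envy-freeness up to one good (EF1) among $n$ agents with subadditive valuations. We give a polynomial-time algorithm that turns any allocation into a complete EF1 allocation while keeping a $2^{-(1-1/n)}$ fraction of its Nash social welfare (NSW). This factor is optimal for every $n$. It improves both the existential factor $1/2$ and the algorithmic factor $e^{-2/e}$ of Barman and Suzuki.

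We also answer two questions from their work. First, the factor $2^{-(1-1/n)}$ cannot be improved for submodular valuations, even if one agent has a coverage valuation and all the others are additive. The constant for this class was only known to lie in $[1/2,e^{-1/e}]$. Second, the largest $\alpha$ for which EF1 and $\alpha$-Pareto optimality are always compatible under subadditive valuations is exactly $1/2$. The best previous upper bound, due to Mackenzie and Suzuki, was $1/\sqrt2$.

Finally, for partial allocations that are envy-free up to any good (EFX), we improve the NSW guarantee from $1/2$ to the optimal $2^{-(1-1/n)}$ when $n\le3$, and to within a factor $(8/9)^{1/n}$ of this bound for all $n$.
\end{abstract}

\section{Introduction}
An allocation of indivisible goods is usually judged on two counts: whether each agent is treated fairly, and whether the goods are put to good use. Under additive valuations one can have both. Under more general valuations the two goals conflict, and this paper measures the conflict for subadditive valuations. We recall the relevant notions before stating our results.

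\medskip\noindent
{\bf Fairness.} Envy cannot always be avoided when goods are indivisible, so one allows envy that is due to a single good. An allocation is EF1 \cite{Bud11,LMM04} if an agent's envy for a bundle disappears once some good is deleted from it. It is EFX \cite{CKM19} if deleting any good suffices. Complete EF1 allocations exist for all monotone valuations \cite{LMM04}. Complete EFX allocations can fail to exist even for submodular valuations \cite{AMM26,MS26b}, and we consider EFX for partial allocations.

\medskip\noindent
{\bf Efficiency.} We use two measures. The Nash social welfare (NSW) is the geometric mean of the agents' values. An allocation is $\alpha$-Pareto optimal ($\alpha$-PO) if no other allocation improves every agent by a factor larger than $1/\alpha$. An allocation with an $\alpha$ fraction of the optimal NSW is $\alpha$-PO. The second requirement is much weaker than the first, since it is enough that the agents cannot \emph{all} be improved at once.

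\medskip\noindent
{\bf Fairness Along with Efficiency.} For additive valuations, EF1 is compatible with maximum NSW \cite{CKM19}. For subadditive valuations, Barman and Suzuki \cite{BS} proved that partial EFX allocations, and complete EF1 allocations, can attain half of the optimal NSW. They obtained the factor $e^{-2/e}\approx0.479$ for EF1 in polynomial time, relative to any input allocation. Their hard instances show that no factor above $2^{-(1-1/n)}$ is possible with $n$ agents, and they matched this bound for EF1 when $n=2$.

Their paper ends with two questions. What is the largest $\alpha$ for which EF1 and $\alpha$-PO are compatible under subadditive valuations? And what is the right NSW factor for EF1 under submodular (and gross substitutes) valuations, where their bounds leave the interval $[1/2,e^{-1/e}]$? Mackenzie and Suzuki \cite{MS26} recently narrowed the first question to $\alpha\in[1/2,1/\sqrt2]$. We settle the first question, and the second for submodular valuations.

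\subsection{Our Results}
Our first result attains the best possible factor for each number of agents, and does so efficiently.

\begin{theorem}\label{i:alg}
Given $n$ agents with subadditive valuations and any allocation $\calB$, one can compute, in polynomial time with value queries, a complete EF1 allocation $\calA$ with $\NSW(\calA)\ge2^{-(1-1/n)}\NSW(\calB)$.
\end{theorem}

Taking $\calB$ to be Nash optimal gives the corresponding existence result. One may also take $\calB$ to be the output of an approximation algorithm for NSW, such as those in \cite{GHL23,DLRV24}. Next we show that submodularity does not help at all.

\begin{theorem}\label{i:sub}
For every $n\ge2$ and $\varepsilon>0$, there is an instance with one weighted coverage valuation and $n-1$ binary additive valuations in which no EF1 allocation has more than a $2^{-(1-1/n)}+\varepsilon$ fraction of the optimal NSW.
\end{theorem}

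So the best factor is exactly $2^{-(1-1/n)}$ for each of the coverage, submodular, XOS and subadditive classes. Over all $n$, the submodular constant is $1/2$. Replacing NSW by approximate Pareto optimality does not improve the subadditive constant either.

\begin{theorem}\label{i:po}
For every $\alpha>1/2$ and all sufficiently large $n$, there is an instance with $n$ agents and subadditive valuations in which no EF1 allocation is $\alpha$-PO.
\end{theorem}

Since EF1 and $\frac12$-PO are always compatible \cite{BS}, the threshold is exactly $1/2$. Theorems~\ref{i:sub} and~\ref{i:po} hold for partial allocations too, so they also apply to EFX. On the positive side, we strengthen the EFX guarantee of \cite{BS} for every $n$.

\begin{theorem}\label{i:efx}
Every instance with $n$ agents and subadditive valuations has a partial EFX allocation with at least a $(8/9)^{1/n}\,2^{-(1-1/n)}$ fraction of the optimal NSW. For $n\le3$, the optimal fraction $2^{-(1-1/n)}$ is attained.
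\end{theorem}

We do not know whether the factor $(8/9)^{1/n}$ is needed for $n\ge4$.

\subsection{Our Techniques}
\noindent{\bf Computing EF1 allocations.} We build on the algorithm of \cite{BS}. It places each input bundle on a cycle, hands out envied arcs, and gives priority to the owner of the cycle. We add a step in which agents pass arcs around and extend them. An extended arc goes either to its current holder or to the owner of its cycle, so two extensions never compete for a good. The algorithm stops only when some arc has no free neighbor, and this saves a factor of two in the product of the values.

\medskip\noindent{\bf Finding EFX allocations.} We use the minimal envied sets of \cite{CKMS21}, restricted to input bundles as in \cite{BS}, but initially let an agent accept nothing worth less than half of her input bundle. If an agent is left empty-handed, then many input bundles are still untouched. We use these to insert the remaining agents, by a trimming procedure in the spirit of \cite{CGH19}.

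\medskip\noindent{\bf Lower bounds.} For Theorem~\ref{i:sub}, one agent with an almost constant valuation holds every other agent to about half of her optimal bundle. Encoding a ranking of bundles in a submodular valuation is a known device, used in the EFX counterexamples of \cite{AMM26,MS26b}. For Theorem~\ref{i:po}, every EF1 allocation must be beaten by some allocation, so we provide one partition of the goods for each ordering of the agents. The partitions cross one another, as in lower bounds for combinatorial auctions \cite{Nis02}. Within a partition, a chain of envy like that in the hard instance of \cite{BS} halves the agents' values. The new ingredients are an argument that prevents an allocation from escaping the chain by mixing partitions, and a hierarchy of block sizes that lets every agent, including the best off, nearly double her value.

\medskip\noindent{\bf Outline.} Section~\ref{s:alg} proves Theorem~\ref{i:alg}, Section~\ref{s:efx} proves Theorem~\ref{i:efx}, and Section~\ref{s:lb} proves Theorems~\ref{i:sub} and~\ref{i:po}.

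\subsection{Additional Related Work}
\textit{Fairness and Nash welfare.} Caragiannis, Gravin and Huang \cite{CGH19} obtained the tight factor $2^{-(1-1/n)}$ for partial EFX under additive valuations. For subadditive valuations, \cite{CGM21} combined EF1 with an $O(n)$-approximation of NSW, and \cite{GHL23,FMP24} combined approximate EFX with constant factors. Lim and Teh \cite{LT26} adapt the method of \cite{BS} to additive valuations under generalized assignment constraints. They retain a $1/2-\varepsilon$ fraction of the NSW under a feasibility-aware form of EF1, and show that a stronger form can cost half of the NSW.

\medskip\noindent
\textit{EF1 and Pareto optimality.} Exact Pareto optimality is incompatible with EF1 for subadditive valuations \cite{CKM19}, and even for two submodular agents \cite{MS26,CN26}. Mackenzie and Suzuki \cite{MS26} show that $1/\sqrt2$ is the threshold for $\alpha$-PO with two subadditive agents. They suggest that its agreement with the NSW factor is no coincidence. Theorem~\ref{i:po} shows that the two quantities also agree in the limit $n\to\infty$.

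\section{Notation and Preliminaries}
There is a set $[n]$ of agents and a set $M$ of $m$ goods. Agent $i$ has a monotone valuation $v_i:2^M\to\mathbb R_+$ with $v_i(\emptyset)=0$. It is \emph{subadditive} if $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S,T$. It is a \emph{weighted coverage} valuation if each good covers a subset of a finite, nonnegatively weighted universe, and $v_i(S)$ is the total weight covered by $S$. Such valuations are submodular, and hence subadditive. Algorithms access the valuations through value queries. We write $S+g$ and $S-g$ for $S\cup\{g\}$ and $S\setminus\{g\}$.

A \emph{partial allocation} $\calP=(P_1,\dots,P_n)$ consists of pairwise disjoint bundles. It is \emph{complete} if they cover $M$. Under $\calP$, agent $i$ \emph{envies} a set $S$ if $v_i(S)>v_i(P_i)$. A set is \emph{unenvied} if no agent envies it.

\begin{definition}[EF1 and EFX]
$\calP$ is EF1 if, for all agents $i,j$ with $P_j\neq\emptyset$, there is a good $g\in P_j$ such that $i$ does not envy $P_j-g$. It is EFX if this holds for every $g\in P_j$.
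\end{definition}

\begin{definition}[Efficiency]
The Nash social welfare of $\calP$ is $\NSW(\calP)=\left(\prod_i v_i(P_i)\right)^{1/n}$. We call $\calP$ \emph{$\alpha$-PO} if there is no allocation $\calB$ with $\alpha\,v_i(B_i)>v_i(P_i)$ for every $i$.
\end{definition}

This is the definition of $\alpha$-PO in \cite{MS26}. The one in \cite{BS} is slightly more demanding, so our impossibility result covers it as well. We need one result from the literature.

\begin{theorem}[Envy-cycle elimination \cite{LMM04}]\label{t:lmm}
For monotone valuations, any partial EF1 allocation $\calP$ can be turned, in polynomial time with value queries, into a complete EF1 allocation $\calA$ with $v_i(A_i)\ge v_i(P_i)$ for all $i$.
\end{theorem}

In Sections~\ref{s:alg} and~\ref{s:efx} we fix an input allocation $\calB=(B_1,\dots,B_n)$. We assume that $v_i(B_i)>0$ for all $i$, since otherwise $\NSW(\calB)=0$ and the welfare bounds are trivial. Agent $i$ is called the \emph{owner} of every nonempty subset of $B_i$.

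\section{Finding EF1 Allocations with the Optimal Welfare Guarantee}\label{s:alg}
Arrange the goods of each $B_i$ on a directed cycle. An \emph{arc} is a nonempty set of consecutive goods on one cycle, possibly the whole cycle. There are at most $m^2$ arcs. A \emph{neighbor} of an arc is a good outside it that is adjacent to one of its ends.

Algorithm~\ref{a:ef1} maintains a partial allocation whose nonempty bundles are arcs. A \emph{gap} is a maximal arc of unassigned goods. We read a gap in the direction of its cycle, starting anywhere if it is the whole cycle.

\begin{algorithm}[ht]
\caption{Arc Growing with Rotations}\label{a:ef1}
\begin{enumerate}[leftmargin=*,itemsep=2pt]
\item Set $P_i=\emptyset$ for all $i$.
\item Repeat the following.
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item If some gap is envied, let $X$ be its shortest envied initial segment. Give $X$ to its owner if she envies it, and otherwise to any agent who envies it. The recipient's old bundle becomes unassigned.
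\item Else, if some bundle is unenvied and has no unassigned neighbor, leave the loop.
\item Else, define a set $X_r$ and an agent $c(r)$ for every $r\in[n]$:
\begin{itemize}
\item If $P_r$ is envied, let $X_r=P_r$ and let $c(r)$ be an agent who envies it.
\item If not, let $X_r=P_r+g_r$ for an unassigned neighbor $g_r$ of $P_r$. Let $c(r)$ be the owner of $X_r$ if she envies $X_r$, and let $c(r)=r$ otherwise.
\end{itemize}
Choose a cycle of the map $c$, possibly a fixed point. Simultaneously, for all $r$ on this cycle, set $P_{c(r)}=X_r$.
\end{enumerate}
\item Complete $\calP$ by Theorem~\ref{t:lmm} and return the result $\calA$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{t:alg}
For subadditive valuations, Algorithm~\ref{a:ef1} runs in polynomial time and returns a complete EF1 allocation $\calA$ with $\prod_i v_i(A_i)\ge2^{-(n-1)}\prod_i v_i(B_i)$.
\end{theorem}

\begin{proof}
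We first establish the invariants of the loop.

\begin{claim}\label{c:inv}
No iteration lowers the value of an agent. Throughout the loop, the nonempty bundles are disjoint arcs and satisfy:
\begin{enumerate}[label=(I\arabic*),nosep]
\item each nonempty $P_r$ contains a good $g$ such that $P_r-g$ is unenvied;
\item no nonempty $P_r$ is envied by its owner.
\end{enumerate}
Moreover, all bundles are nonempty whenever no gap is envied.
\end{claim}

\begin{proof}[Proof of Claim]
The last statement follows from (I2). Indeed, $B_i$ is a union of gaps and assigned bundles, none of which $i$ envies. If $P_i$ were empty, subadditivity would give $v_i(B_i)=0$. In particular, Steps (b) and (c) are well defined.

The invariants hold initially. In each step, an agent whose bundle changes receives a set she envies or a superset of her bundle. So values do not fall, and a set that already satisfies (I1) and (I2) continues to do so, whoever holds it.

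In Step (a), deleting the last good of $X$ leaves an unenvied set, which gives (I1). The owner either receives $X$ or does not envy it, which gives (I2).

In Step (c), the agents on the chosen cycle give up their bundles and each receives one set $X_r$. These sets can overlap only if $g_r=g_{r'}$ for two distinct agents $r,r'$ on the cycle. Neither agent is then a fixed point of $c$, so both $c(r)$ and $c(r')$ are the owner of this good. That is impossible, because $c$ is injective on a cycle. Finally, a new set $X_r=P_r+g_r$ is an arc. It satisfies (I1) because $P_r$ was unenvied, and (I2) by the choice of $c(r)$.
\end{proof}

\noindent\textbf{Runtime.} Whenever the bundle of agent $i$ changes, the pair $(v_i(P_i),|P_i|)$ strictly increases in lexicographic order. So she never receives the same arc twice. Every iteration but the last changes a bundle, and hence there are at most $nm^2+1$ iterations. Each takes polynomial time.

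\medskip\noindent\textbf{Fairness and welfare.} Let $\calP$ be the allocation when the loop ends. It is EF1 by (I1). Suppose that $B_i$ contains $s_i$ assigned bundles, and let $k_i$ be $s_i$ plus the number of gaps in $B_i$. Then $\sum_i s_i=n$. Agent $i$ envies none of these $k_i$ sets, so
\[
v_i(B_i)\le k_i\,v_i(P_i).
\]
If $s_i=0$, then $k_i=1$. If $s_i\ge1$, every gap directly follows a bundle on the cycle, so $k_i\le2s_i$. Since $2s\le2^s$ for all integers $s\ge1$, we have $k_i\le2^{s_i}$ in both cases.

By Step (b), some bundle $P_r\subseteq B_j$ has no unassigned neighbor. If $s_j=1$, then $P_r=B_j$ and $k_j=1$. If $s_j\ge2$, then no gap follows $P_r$ and no gap follows the bundle preceding it, so $k_j\le2(s_j-1)$. In both cases $k_j\le2^{s_j-1}$. Therefore
\[
\prod_i k_i\le2^{\left(\sum_i s_i\right)-1}=2^{n-1}.
\]
Thus $\calP$ satisfies the welfare bound, and Theorem~\ref{t:lmm} transfers both guarantees to $\calA$.
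\end{proof}

\begin{remark}
Step (a) alone is the loop of the polynomial-time algorithm in \cite{BS}. Using $2s\le2^s$ in place of the AM--GM inequality already improves its guarantee from $e^{-2/e}$ to $1/2$. Steps (b) and (c) provide the remaining factor $2^{1/n}$.
\end{remark}

\section{Existence of EFX Allocations with Higher Welfare}\label{s:efx}
Rescale the valuations so that $v_i(B_i)=1$ for all $i$. This affects neither EFX nor ratios of NSW.

A \emph{state} is a partial allocation in which each bundle lies inside some $B_j$. An agent is \emph{waiting} if her bundle is empty, and \emph{seated} otherwise. Let $s_j$ be the number of nonempty bundles inside $B_j$, and let $U_j$ be the unassigned part of $B_j$. We call $B_j$ \emph{untouched} if $s_j=0$.

A seated agent \emph{wants} a set if she envies it. A waiting agent $i$ \emph{wants} $S$ if $v_i(S)\ge1/2$. A state is \emph{valid} if every agent $i$ satisfies:
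\begin{enumerate}[label=(V\arabic*),nosep]
\item $i$ wants no proper subset of an assigned bundle;
\item $i$ wants no assigned bundle that lies inside $B_i$.
\end{enumerate}
A valid state with no waiting agent is EFX.

Suppose that some agent wants a set $Z\subseteq B_j$. A \emph{claim in $Z$} is a pair $(X,c)$, where $X$ is an inclusion-minimal subset of $Z$ wanted by some agent, and $c$ is an agent who wants $X$. We require $c=j$ if $j$ wants $X$. \emph{Granting} the claim replaces the bundle of $c$ by $X$.

\begin{algorithm}[ht]
\caption{Growing and Insertion}\label{a:efx}
\smallskip
\textsc{Grow}: while some agent wants some $U_j$, grant a claim in $U_j$.
\begin{enumerate}[leftmargin=*,itemsep=2pt]
\item Start with all agents waiting, and run \textsc{Grow}.
\item While nobody is waiting and every agent has value below $1$, do the following. Choose a claim $(X_j,c_j)$ in each $B_j$, and define $f(j)$ by $P_{c_j}\subseteq B_{f(j)}$. Simultaneously grant the claims of all $j$ on a cycle of $f$, and run \textsc{Grow}.
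\item If nobody is waiting, return $\calP$.
\item While some agent $w$ is waiting, give her a set that she values most among
(a) the untouched bundles $B_j$, (b) the nonempty proper subsets of assigned bundles, and (c) the assigned bundles inside $B_w$. In cases (b) and (c), the previous holder gives up her whole bundle and becomes waiting.
\item Run \textsc{Grow} and return $\calP$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{t:efx}
For subadditive valuations, Algorithm~\ref{a:efx} returns a partial EFX allocation $\calP$ with $\prod_i v_i(P_i)\ge\frac89\cdot2^{-(n-1)}$. If $n\le3$, then $\prod_i v_i(P_i)\ge2^{-(n-1)}$.
\end{theorem}

\begin{proof}
Granting a claim $(X,c)$ shrinks the family of sets that $c$ wants. Nobody wants a proper subset of $X$, and the owner of $X$ either receives it or does not want it. So granting claims to distinct agents preserves validity, provided that the resulting bundles are disjoint. Each grant seats an agent or strictly raises her value, and unseats nobody. Hence \textsc{Grow} terminates and preserves validity.

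When \textsc{Grow} ends, $B_i$ is the union of $U_i$ and $s_i$ bundles, none of which $i$ wants. By subadditivity,
\begin{equation}\label{e:stable}
v_i(P_i)\ge\frac1{s_i+1}\ \text{ if $i$ is seated},\qquad s_i\ge2\ \text{ if $i$ is waiting}.
\end{equation}

\noindent\textbf{Steps 1--3.} In an iteration of Step 2, each agent $j$ wants $B_j$, so the claims exist. By \eqref{e:stable}, every $s_j\ge1$, and therefore every $s_j=1$. The agents $c_j$, for $j$ on a cycle of $f$, are then distinct. They are exactly the holders of the bundles inside the sets $B_j$ on that cycle. So the new bundles are disjoint and the state stays valid. Values increase, so Step 2 terminates.

In these steps every seated agent has value at least $1/2$. If the algorithm returns in Step 3, some agent has value at least $1$. The product of the values is then at least $2^{-(n-1)}$, as required.

\medskip\noindent\textbf{Step 4.} Otherwise, $h\ge1$ agents are waiting after Step 1. By \eqref{e:stable}, some $B_i$ contains two of the $n-h$ assigned bundles. Hence $n\ge3$, and at least $h+1$ input bundles are untouched. A move of type (a) lowers both the number of waiting agents and the number of untouched bundles by one. The other moves change neither number. So there are always more untouched bundles than waiting agents. In particular, $w$ always has a set to choose.

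We show that, throughout Step 4, every \emph{seated} agent satisfies (V1), (V2), and
\begin{enumerate}[label=(V3),nosep]
\item she wants no untouched bundle.
\end{enumerate}
This holds at the start, because \textsc{Grow} has ended. Suppose that $w$ takes $X$. She satisfies all three conditions because she chose her most valuable option. Consider any other agent who remains seated. For her, only the new bundle $X$ needs to be checked. In case (a) she does not want $X$, by (V3). In case (b) she does not want $X$, by (V1). In case (c), $X$ was already an assigned bundle, so nothing changes for her. The conditions are therefore preserved.

To see that Step 4 terminates, consider the number of waiting agents, the number of assigned goods, and the number of nonempty bundles not held by their owners. Each move lowers this triple lexicographically.

The last move has type (a), so some $B_t$ is now an assigned bundle. Some other $B_j$ is still untouched. Everybody is seated, so the state is valid. By (V2) and (V3), the two agents $t$ and $j$ have value at least $1$.

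\medskip\noindent\textbf{Step 5.} The final state is valid with nobody waiting, and hence EFX. Agents $t$ and $j$ still have value at least $1$. By \eqref{e:stable},
\[
\prod_i\frac1{v_i(P_i)}\le\prod_{i\notin\{t,j\}}(s_i+1),\qquad\text{where}\quad\sum_{i\notin\{t,j\}}s_i\le n.
\]
For $n=3$ the product on the right is at most $4=2^{n-1}$. In general, $s+1\le2\,(3/2)^{s-1}$ for all integers $s\ge0$. So the product is at most $2^{n-2}(3/2)^{n-(n-2)}=\frac98\cdot2^{n-1}$.
\end{proof}

Theorem~\ref{i:efx} follows by taking $\calB$ to be Nash optimal.

\section{Tight Lower Bounds}\label{s:lb}
In this section, EF1 allocations may be partial or complete.

\subsection{Nash Social Welfare under Submodular Valuations}

\begin{proof}[Proof of Theorem~\ref{i:sub}]
Let $q$ be a large integer. The goods form $n-1$ disjoint groups $G_2,\dots,G_n$ of size $2q$ each. Agent $i\ge2$ has the additive valuation $v_i(S)=|S\cap G_i|$. Put
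\[
h(S)=\max_{i\ge2}|S\cap G_i|\qquad\text{and}\qquad K=q\,2^m.
\]
Agent $1$ has a weighted coverage valuation. Its universe has one element for each subset $T\subseteq M$, of weight $K^{-h(T)}$. A good $g$ covers $T$ if and only if $g\notin T$.

The weight left uncovered by $S$ is $\sum_{T\supseteq S}K^{-h(T)}$. Since $h$ is monotone, this lies between $K^{-h(S)}$ and $2^mK^{-h(S)}$. As $K>2^m$, we obtain
\begin{equation}\label{e:rank}
h(S)<h(S')\quad\Longrightarrow\quad v_1(S)<v_1(S').
\end{equation}
Every good covers the element $T=\emptyset$, which has weight $1$. The other elements weigh at most $2^m/K=1/q$ in total. Hence $1\le v_1(S)\le1+1/q$ for every nonempty $S$.

Give one good to agent $1$ and what is left of each $G_i$ to agent $i$. This allocation has a product of values of at least $(2q-1)^{n-1}$.

Now let $\calA$ be EF1. We claim that $h(A_1)\le q$. Otherwise $|A_1\cap G_i|\ge q+1$ for some $i\ge2$. Agent $i$ then has value at most $q-1$, but values $A_1-g$ at $q$ or more for every $g$, contradicting EF1.

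Next, $v_i(A_i)\le q+1$ for every $i\ge2$. Otherwise $h(A_i-g)\ge q+1>h(A_1)$ for every $g$, and by \eqref{e:rank} agent $1$ violates EF1.

The ratio of $\NSW(\calA)$ to the optimal NSW is therefore at most
\[
\left(\frac{(1+1/q)(q+1)^{n-1}}{(2q-1)^{n-1}}\right)^{1/n},
\]
which tends to $2^{-(1-1/n)}$ as $q\to\infty$.
\end{proof}

\subsection{Approximate Pareto Optimality under Subadditive Valuations}
We prove the following quantitative form of Theorem~\ref{i:po}.

\begin{theorem}\label{t:po}
Let $L\ge4$ be an integer, let $n\ge2(400L)^L$, and let $\alpha>\frac{L+3}{2L-1}$. There is an instance with $n$ agents and subadditive valuations in which no EF1 allocation is $\alpha$-PO.
\end{theorem}

\begin{proof}
Put $\delta=1/L$ and $Q=400L$. The assumption on $\alpha$ says that $\alpha(2-\delta)>1+3\delta$.

\medskip\noindent\textbf{Positions.} Divide the \emph{positions} $1,\dots,n$ into $L$ consecutive \emph{levels}. Level $\ell<L$ has $Q^\ell$ positions, and these are called \emph{large}. Level $L$ has the remaining $N\ge Q^L$ positions, which are called \emph{small}. Write $\ell(p)$ for the level of position $p$, and set
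\[
x_p=2-\ell(p)\,\delta\in[1,\,2-\delta].
\]
A large position $p$ has weight $w_p=1/(10L\,Q^{\ell(p)})$. These weights sum to less than $1/10$. The small positions share the remaining weight equally, so that $\sum_p w_p=1$.

\medskip\noindent\textbf{Goods.} Choose a set $\Omega$ of even size at least $20n$, with a partition into parts $\Omega_p$ of size $w_p|\Omega|$. A \emph{mode} is a bijection $\pi$ from positions to agents. Let $\Pi$ be the set of modes. The set of goods is $M=\Omega^\Pi$, so a good $g$ has one coordinate $g_\pi\in\Omega$ for each mode. Define the \emph{blocks}
\[
C^\pi_p=\{g\in M: g_\pi\in\Omega_p\}.
\]
A block inherits the level of its position, and is called large or small accordingly. We use three facts.
\begin{enumerate}[label=(F\arabic*),itemsep=2pt]
\item The blocks of one mode partition $M$. The size $|C^\pi_p|=w_p|M|$ is even and at least $20n$.
\item For modes $\pi\ne\sigma$, we have $|C^\pi_p\cap C^\sigma_r|=w_pw_r|M|\ge3$.
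\item Let $\ell<L$. In any partial allocation, fewer than $Q^{\ell+1}/10$ bundles contain more than a quarter of a block of level at most $\ell$.
\end{enumerate}
The first two are immediate. For the third, each such bundle has more than $|M|/(40LQ^\ell)$ goods, and $40LQ^\ell=Q^{\ell+1}/10$.

A set \emph{captures} a large block if it contains more than half of it. It \emph{captures} a small block if it contains all of it except at most one good. Two disjoint sets cannot capture the same block. By (F2), they cannot capture small blocks of different modes either.

\medskip\noindent\textbf{Valuations.} Let $v_i(\emptyset)=0$. For nonempty $S$, let $v_i(S)$ be the largest of the following terms. Terms (T3) and (T4) are included for every mode $\pi$, with $p$ the position of $i$ in $\pi$.
\begin{enumerate}[label=(T\arabic*),itemsep=2pt]
\item $1$.
\item $1+\delta/2$, if $S$ captures some block.
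\item $x_p+\delta$, if $p<n$ and $S$ captures $C^\pi_{p+1}$.
\item With $C=C^\pi_p$, the quantity
\[
\begin{cases}
x_1\,|S\cap C|/|C| & \text{if } p=1,\\
2x_p\,|S\cap C|/|C| & \text{if $p\ge2$ is large},\\
2\cdot\mathbf 1[C\subseteq S] & \text{if $p$ is small}.
\end{cases}
\]
\end{enumerate}
The terms (T4) for large positions are additive. The maximum of all the other terms is monotone and lies in $[1,2]$ on nonempty sets, so it is subadditive. A maximum of monotone subadditive functions is monotone and subadditive, and hence so is $v_i$.

Note that a term (T3) or (T4) can exceed $1$ only if $S$ contains more than a quarter of the block in question. For a small block, $S$ must even capture it.

Fix an EF1 allocation $\calA$. Our first claim says that $\calA$ cannot mix modes if everybody has value above $1$.

\begin{claim}\label{c:lock}
If $v_i(A_i)>1$ for all $i$, then there is a mode $\sigma$ such that no bundle contains more than a quarter of a block of any other mode.
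\end{claim}

\begin{proof}[Proof of Claim]
Each bundle contains more than a quarter of a large block, or captures a small block. By (F3), fewer than $Q^L/10\le N/10$ bundles are of the first kind. Since $n\ge N+1$, at least $9N/10+1$ bundles capture a small block. Choose one captured small block for each of them. These blocks are distinct and all belong to one mode $\sigma$.

Fix an agent $i$, and let $D$ be the union of the blocks chosen for agents other than $i$. It consists of at least $9N/10$ small blocks of $\sigma$, so $|D|\ge0.81|M|$. Each of these blocks has at most one good in $A_i$, so $|A_i\cap D|\le n$. Let $C$ be a block of another mode. By (F2), $|C\cap D|\ge0.81|C|$. Using (F1), we get $|A_i\cap C|\le0.19|C|+n<|C|/4$.
\end{proof}

The second claim says that the terms (T4) give an agent little more than $x_p$.

\begin{claim}\label{c:half}
For every mode $\pi$ and position $p$, the term (T4) of agent $\pi(p)$ in mode $\pi$, evaluated at her bundle, is less than $x_p+\delta$.
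\end{claim}

\begin{proof}[Proof of Claim]
Suppose that this fails for a mode $\pi$, and take the smallest position $p$ at which it fails for $\pi$. Then $p\ge2$. Let $i=\pi(p)$ and $C=C^\pi_p$. If $p$ is small, then $C\subseteq A_i$. If $p$ is large, then $|A_i\cap C|\ge|C|/2+2$, because otherwise the term would be at most $x_p+4/|C|<x_p+\delta$. In both cases,
\begin{equation}\label{e:robust}
A_i-g\ \text{ captures $C$ for every } g\in A_i.
\end{equation}
By (T2) and EF1, every agent has value at least $1+\delta/2$. So Claim~\ref{c:lock} applies. Its mode is $\pi$, because $A_i$ captures $C$.

Consider agent $j=\pi(p-1)$. By \eqref{e:robust}, (T3) and EF1, we must have $v_j(A_j)\ge x_{p-1}+\delta\ge1+\delta$. But no term gives her this value. Terms (T1) and (T2) are too small. Terms (T3) and (T4) of modes other than $\pi$ are at most $1$, by Claim~\ref{c:lock}. Term (T3) of mode $\pi$ would require $A_j$ to capture $C$, which $A_i$ already does. Term (T4) of mode $\pi$ is below $x_{p-1}+\delta$, by the choice of $p$. This is a contradiction.
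\end{proof}

It follows that only a few agents have high values.

\begin{claim}\label{c:count}
Every agent has value at most $2$ in $\calA$. For $1\le\ell\le L-2$, fewer than $Q^{\ell+2}$ agents have value above $2-\ell\delta$.
\end{claim}

\begin{proof}[Proof of Claim]
By Claim~\ref{c:half}, a term (T3) or (T4) for position $p$ is at most $x_p+\delta=2-(\ell(p)-1)\delta$. This gives the first statement.

Suppose that $v_i(A_i)>2-\ell\delta\ge1+2\delta$. This value comes from a term (T3) or (T4), for a position $p$ with $\ell(p)\le\ell$. So $A_i$ contains more than a quarter of a block at position $p$ or $p+1$. That block has level at most $\ell+1<L$, and (F3) gives the second statement.
\end{proof}

\noindent\textbf{Improving every agent.} List the agents as $i_1,\dots,i_n$ in nonincreasing order of their values in $\calA$. Define a mode $\pi$ by $\pi(1)=i_n$ and $\pi(p)=i_{p-1}$ for $p\ge2$. Let $\calB$ be the allocation that gives $C^\pi_p$ to agent $\pi(p)$, for every $p$.

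Fix $p\ge2$, and let $i=\pi(p)$ and $\lambda=\ell(p)$. We show that
\begin{equation}\label{e:upper}
v_i(A_i)\le x_p+3\delta=2-(\lambda-3)\delta.
\end{equation}
For $\lambda\le3$ this holds because $v_i(A_i)\le2$. For $\lambda\ge4$ we have $p-1\ge Q^{\lambda-1}$. If \eqref{e:upper} failed, then all of $i_1,\dots,i_{p-1}$ would have value above $2-(\lambda-3)\delta$. This contradicts Claim~\ref{c:count} with $\ell=\lambda-3$.

By (T4), $v_i(B_i)\ge2x_p$. Since $x_p\ge1$,
\[
\alpha\,v_i(B_i)\ge2\alpha x_p>(1+3\delta)x_p\ge x_p+3\delta\ge v_i(A_i).
\]

It remains to consider $i=\pi(1)=i_n$. Her value in $\calA$ is at most that of $i_{n-1}$, which is at most $1+3\delta$ by \eqref{e:upper} with $p=n$. In $\calB$ she has value at least $x_1=2-\delta$. So $\alpha\,v_i(B_i)>v_i(A_i)$ holds for her as well. Hence $\calA$ is not $\alpha$-PO.
\end{proof}

\begin{remark}
Let $\alpha_n$ be the supremum of all $\alpha$ such that every subadditive instance with $n$ agents has an allocation that is EF1 and $\alpha$-PO. Theorems~\ref{t:alg} and~\ref{t:po} give
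\[
2^{-(1-1/n)}\le\alpha_n\le\frac12+O\!\left(\frac{\log\log n}{\log n}\right).
\]
\end{remark}

\section{Conclusion and Future Work}
With $n$ agents, the fraction of the optimal NSW that EF1 can guarantee is exactly $2^{-(1-1/n)}$, for submodular as well as subadditive valuations. This fraction of any given allocation's NSW can be attained in polynomial time. For subadditive valuations and arbitrarily many agents, the threshold for approximate Pareto optimality is exactly $1/2$.

Three questions remain. The first is whether partial EFX allocations attain $2^{-(1-1/n)}$ for $n\ge4$; Theorem~\ref{t:efx} falls short by a factor $8/9$ in the product of the values. The second is the gross substitutes case of the question in \cite{BS}, where the constant is still only known to lie in $[1/2,e^{-1/e}]$. The third is the threshold for $\alpha$-PO under submodular or XOS valuations, to which the construction in Theorem~\ref{t:po} does not apply.

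\end{document}
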